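\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[scale=0.75]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\calE}{\mathscr{E}}
\newcommand{\calL}{\mathscr{L}}
\newcommand{\hO}{\hat{\Omega}}
\newcommand{\hd}{\hat{d}}
\newcommand{\dO}{d_{\hat{\Omega}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[The divergence equation with measure data]{A short proof of the weighted solvability\\of the divergence equation with measure data}
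\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_0$ be a finite positive measure on a bounded domain $\Omega\subseteq\R^n$, for which the geodesic distance to a point is integrable. Moonens and Russ proved that there is an integrable weight $w_0$ such that every measure $\mu$ with $\mu(\Omega)=0$ and $|\mu|\leq\kappa\mu_0$ is the divergence of a vector field with no boundary flux satisfying $|u|\leq C\kappa w_0$.

We give a short proof of this theorem, with $C=1$, which needs neither a Whitney decomposition nor any kernel estimate. The weight and the solution are the Radon--Nikodym densities of two measures carried by perturbed polygonal curves. The stronger boundary condition, the Poincar\'e inequality and the explicit weight of Moonens and Russ are then obtained from the same construction.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a bounded domain $\Omega\subseteq\R^n$, with no assumption on its boundary, and a finite positive measure $\mu_0$ on it. Can one find a single integrable function $w_0$ such that, for every measure $\mu$ with $\mu(\Omega)=0$ and $|\mu|\leq\mu_0$, the problem
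\begin{equation}\label{eq.pb}
\left\{
\begin{array}{ll}
\diver u=\mu & \mbox{ in }\Omega,\\
u\cdot\nu=0 & \mbox{ on }\partial\Omega
\end{array}
\right.
\end{equation}
has a weak solution satisfying $|u|\leq w_0$?

When $\mu_0$ is the Lebesgue measure, Dur\'an, Muschietti, Russ and Tchamitchian \cite{DMRT} showed that the answer is governed by the integrability of the geodesic distance to a point of $\Omega$. Moonens and Russ \cite{MR} treated an arbitrary $\mu_0$, and allowed the geodesic distance to be computed in any larger open set of the same Lebesgue measure. Both papers follow the method of Bogovskii \cite{Bog}, in the form given to it for John domains in \cite{ADM}; see \cite{IMOT} for a general theory of such formulas. The proof in \cite{MR} starts from a system of curves, built in \cite{DMRT} from Whitney cubes, whose length is controlled in every small ball. The curves are thickened at a rate adapted to the distance to the boundary, which produces a kernel. This kernel is estimated pointwise in three regimes, and the resulting majorant is finally shown to be integrable.

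Our observation is that the theorem requires none of these estimates. If one averages arc length over a family of curves, one gets a measure whose total mass is the mean length of the curves, however they are thickened. It is then enough to know that this measure does not charge Lebesgue null sets, and any positive thickness ensures this. The curves only have to be short and to depend measurably on their starting point.

The ingredients have been used before. Perturbed curves of the form $\gamma+\rho z$ are those of \cite{Bog,ADM,DMRT,MR}, and families of curves that spread out between two fixed endpoints are familiar from Semmes' pencils \cite{Sem}. The two measures we attach to the curves are the traffic intensity and the traffic flow of optimal transport \cite{CJS,BCS}; the fact that the first dominates the second, and the formulas for their mass and divergence, can be found in \cite[Section~1]{San}. Integrable solutions of almost minimal norm, for one right-hand side at a time, appear in the description of Lipschitz-free spaces over convex domains \cite{CKK} and over arbitrary domains \cite{Flo}, and are built along polygonal paths in \cite{ANV}. We use no result from any of these papers. The proof of the main theorem relies only on basic measure theory, chiefly the theorems of Fubini and Radon--Nikodym.

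\section{Setting and main statements}\label{sec.results}

We fix $n\geq1$ and a bounded, connected open set $\Omega\subseteq\R^n$. The Lebesgue measure is written $m$, and is the one meant by ``a.e.'' and $L^1(\Omega)$. Balls are open, $B$ is the unit ball, $l(\gamma)$ is the length of a curve $\gamma$, and $\calD(\R^n)$ is the space of smooth compactly supported functions on $\R^n$.

We also fix an open set $\hO\supseteq\Omega$ with $m(\hO\setminus\Omega)=0$; in the language of \cite{MR}, it is the interior of an arbitrary measurable cover of $\Omega$. Every ball contained in $\hO$ meets $\Omega$, so that $\hO\subseteq\overline{\Omega}$ and $\hO$ is connected. Let $\hd(x)$ be the distance from $x$ to $\R^n\setminus\hO$. Choose $x_0\in\Omega$, and let $\dO(x)$ be the infimum of the lengths of the curves going from $x$ to $x_0$ in $\hO$. The function $\dO$ is finite on $\hO$, and $1$-Lipschitz on every ball contained in $\hO$.

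Finally, $\mu_0$ is a nontrivial finite positive Radon measure on $\Omega$. The relevant hypothesis on it is:
\begin{equation}\label{eq.hyp}
\dO\in L^1(\mu_0).
\end{equation}
The following is the main theorem of \cite{MR} (Theorem~1.3 there), with the constant $C=1$.

\begin{Theorem}\label{main}
If \eqref{eq.hyp} holds, there is a weight $w_0$ on $\Omega$ such that:
\begin{enumerate}
\item[(A)] $w_0\in L^1(\Omega)$ and $w_0>0$ a.e.;
\item[(B)] for every $\kappa>0$ and every signed Radon measure $\mu$ on $\Omega$ with $\mu(\Omega)=0$ and $|\mu|\leq\kappa\mu_0$, there is a measurable $u:\Omega\to\R^n$ such that $|u|\leq\kappa w_0$ a.e.\ and
\begin{equation}\label{eq.weak}
\int_\Omega u\cdot\nabla\varphi=-\int_\Omega\varphi\,d\mu
\end{equation}
for all $\varphi\in\calD(\R^n)$.
\end{enumerate}
\end{Theorem}

Since $\varphi$ need not vanish near $\partial\Omega$, identity \eqref{eq.weak} encodes both lines of \eqref{eq.pb}. To state a converse, let $\calL$ be the space of locally Lipschitz functions on $\hO$ that have a bounded gradient and belong to $L^1(\mu_0)$, and write $f_\Omega$ for the mean of $f$ with respect to $\mu_0$. The next result corresponds to \cite[Theorem~1.5]{MR}; see Remark~\ref{rmk.slit} about the test functions in (b).

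\begin{Theorem}\label{equiv}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\dO\in L^1(\mu_0)$;
\item[(b)] some weight satisfies \textup{(A)} and \textup{(B)}, with \eqref{eq.weak} valid for all $\varphi\in\calL$;
\item[(c)] there is a weight $w\in L^1(\Omega)$, positive a.e., such that for all $f\in\calL$:
$$
\int_\Omega|f-f_\Omega|\,d\mu_0\leq\int_\Omega|\nabla f|\,w.
$$
\end{enumerate}
\end{Theorem}

Section~\ref{sec.proof} contains the whole proof of Theorem~\ref{main}. The remaining sections show that the companion results of \cite{MR} are not lost. We enlarge the class of test functions in Section~\ref{sec.bdry}, prove Theorem~\ref{equiv} in Section~\ref{sec.poinc}, and recover the particular weight of \cite{MR} in Section~\ref{sec.explicit}.

\section{Solving the equation by averaging over curves}\label{sec.proof}

We first choose short curves in a measurable way.

\begin{Lemma}\label{paths}
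Let $\epsilon>0$. There are Borel maps $\gamma:[0,1]\times\Omega\to\hO$ and $r:\Omega\to(0,\epsilon]$ such that, for each $y\in\Omega$, $\gamma_y:=\gamma(\cdot,y)$ is a piecewise affine curve from $y$ to $x_0$ satisfying:
$$
l(\gamma_y)<\dO(y)+\epsilon\qquad\text{and}\qquad \hd\geq r(y)\ \text{ on }\gamma_y.
$$
\end{Lemma}

\begin{proof}
For a finite list $P$ of points of $\Q^n$, let $\gamma^P_y:[0,1]\to\R^n$ be the polygonal curve that visits $y$, the points of $P$, and $x_0$, at equally spaced times. The countably many sets
$$
U_P:=\{y\in\Omega:\ \gamma^P_y\subseteq\hO\ \text{ and }\ l(\gamma^P_y)<\dO(y)+\epsilon\}
$$
are open. They cover $\Omega$: take a curve from $y$ to $x_0$ in $\hO$ of length less than $\dO(y)+\epsilon$, inscribe a fine polygon in it, and move the intermediate vertices slightly to make them rational.

Enumerate the lists. Given $y$, consider the lists $P$ with $y\in U_P$ that have the fewest points,\footnote{Taking the fewest points will only matter in Section~\ref{sec.explicit}.} select the first of them, and set $\gamma_y:=\gamma^P_y$ and $r(y):=\min(\epsilon,\min_{\gamma_y}\hd)$. The set where a given $P$ is selected is $U_P$ minus a union of sets $U_{P'}$, hence is Borel. When $y$ is restricted to this set, $\gamma(t,y)$ and $r(y)$ are continuous.
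\end{proof}

A dot will denote the derivative in $t$, taken to be $0$ where it does not exist.

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Step 1: perturbing the curves.} Fix $\epsilon>0$ and take $\gamma$ and $r$ from Lemma~\ref{paths}. Equip $X:=[0,1]\times\Omega\times B$ with the measure $\pi:=dt\otimes\mu_0\otimes\sigma$, where $\sigma$ is the normalized Lebesgue measure on $B$, and define on $X$:
$$
\Gamma(t,y,z):=\gamma(t,y)+\rho(t,y)\,z,\qquad\text{where }\ \rho(t,y):=t(1-t)\,r(y).
$$
Each $\Gamma(\cdot,y,z)$ is a Lipschitz curve from $y$ to $x_0$. It stays in $\hO$, because $\rho<\hd(\gamma)$. Since $|\dot\Gamma|\leq|\dot\gamma|+\epsilon$, we have:
\begin{equation}\label{eq.mass}
\int_X|\dot\Gamma|\,d\pi\leq\int_\Omega(\dO+2\epsilon)\,d\mu_0<+\infty.
\end{equation}

\emph{Step 2: the weight.} By \eqref{eq.mass}, the formula
$$
W(A):=\int_X\one_A(\Gamma)\,|\dot\Gamma|\,d\pi
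$$
defines a finite Borel measure on $\hO$. Suppose that $m(A)=0$. For $0<t<1$ and $y\in\Omega$, the map $z\mapsto\Gamma(t,y,z)$ is a similarity of ratio $\rho(t,y)>0$, so that $\Gamma(t,y,z)\notin A$ for a.e.\ $z$. Fubini's theorem gives $W(A)=0$. By the Radon--Nikodym theorem, and since $m(\hO\setminus\Omega)=0$, the measure $W$ has a density $w\in L^1(\Omega)$. The weight $w_0:=w+\epsilon$ satisfies (A).

\smallskip
\emph{Step 3: the solution.} Given $\mu$ as in (B), write $\mu=h\mu_0$ with $h$ Borel and $|h|\leq\kappa$, and define an $\R^n$-valued measure on $\hO$ by:
$$
V(A):=\int_X\one_A(\Gamma)\,\dot\Gamma\,h(y)\,d\pi.
$$
Then $|V(A)|\leq\kappa W(A)$ for all Borel sets $A$. Hence $V$ has a density $u$, and $|u|\leq\kappa w\leq\kappa w_0$ a.e. For $\varphi\in\calD(\R^n)$, integrating first in $t$, we get:
$$
\int_\Omega u\cdot\nabla\varphi
=\int_X\nabla\varphi(\Gamma)\cdot\dot\Gamma\,h(y)\,d\pi
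=\int_\Omega[\varphi(x_0)-\varphi(y)]\,d\mu(y)
=-\int_\Omega\varphi\,d\mu,
$$
because $\mu(\Omega)=0$. This proves (B).
\end{proof}

\begin{Remark}
The solution $u$ depends linearly on $\mu$. Moreover, \eqref{eq.mass} gives a bound in which $\epsilon>0$ is at our disposal:
$$
\int_\Omega w_0\leq\int_\Omega\dO\,d\mu_0+\epsilon\,[2\mu_0(\Omega)+m(\Omega)].
$$
\end{Remark}

\section{A larger class of test functions}\label{sec.bdry}

With Section~\ref{sec.explicit} in mind, we record what the construction of $w$ and $u$ has used. The maps $\gamma$ and $\rho$ are Borel, and Lipschitz in $t$ for each $y$; the curve $\gamma_y$ goes from $y$ to $x_0$ in $\hO$; and:
\begin{equation}\label{eq.rho}
0<\rho<\hd(\gamma)\ \text{ for }0<t<1,\qquad \rho(0,y)=0,\qquad \rho(1,y)=\rho_1,\qquad |\dot\Gamma|\in L^1(\pi),
\end{equation}
where $\rho_1\in[0,\hd(x_0))$ is a constant, equal to $0$ above. For any such pair $(\gamma,\rho)$, Steps~2 and~3 define $w\in L^1(\Omega)$ and $u$ with $|u|\leq\kappa w$ a.e.

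Let $\calE(w)$ be the space of continuous functions $g\in W^{1,1}_{\mathrm{loc}}(\hO)$ with $|\nabla g|\,w\in L^1(\Omega)$. It contains $\calL$, hence $\calD(\R^n)$. The test functions of \cite[Theorem~3.2]{MR} have a gradient that is locally integrable to some power larger than $n$, and are therefore continuous. For any given weight, they thus belong to our class.

\begin{Theorem}\label{main2}
Let $w$ and $u$ be constructed from a pair $(\gamma,\rho)$ as above. Every $g\in\calE(w)$ belongs to $L^1(\mu_0)$, and \eqref{eq.weak} holds with $\varphi=g$.
\end{Theorem}

\begin{proof}
Choose a Borel representative of $\nabla g$. For $y\in\Omega$ and $0<a<b<1$, we claim that:
\begin{equation}\label{eq.ab}
\int_B[g(\Gamma(b,y,z))-g(\Gamma(a,y,z))]\,d\sigma(z)=\int_a^b\!\!\int_B\nabla g(\Gamma)\cdot\dot\Gamma\,d\sigma\,dt.
\end{equation}
For $a\leq t\leq b$, the points $\Gamma(t,y,z)$ stay in a compact set $K\subseteq\hO$, $\dot\Gamma$ is bounded, and $\rho$ is bounded away from $0$. The substitution $x=\gamma+\rho z$ then shows that the right-hand side depends continuously on $\nabla g\in L^1(K)$. Now \eqref{eq.ab} is clear for functions that are smooth near $K$. The mollifications of $g$ converge uniformly on $K$ and their gradients converge in $L^1(K)$, so the claim follows.

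By the definition of $w$,
$$
\int_X|\nabla g(\Gamma)|\,|\dot\Gamma|\,d\pi=\int_\Omega|\nabla g|\,w<+\infty.
$$
For $\mu_0$-a.e.\ $y$ we may therefore let $a\to0$ and $b\to1$ in \eqref{eq.ab}, using the continuity of $g$ on the left and dominated convergence on the right. With $c:=\int_Bg(x_0+\rho_1z)\,d\sigma(z)$, we obtain:
$$
c-g(y)=\int_0^1\!\!\int_B\nabla g(\Gamma)\cdot\dot\Gamma\,d\sigma\,dt.
$$
The right-hand side is $\mu_0$-integrable, hence so is $g$. Integrating against $\mu$ gives \eqref{eq.weak}, by the definition of $u$ and because $\mu(\Omega)=0$.
\end{proof}

\section{Solvability and the Poincar\'e inequality}\label{sec.poinc}

The arguments of this section are the usual ones, by duality and by testing on the geodesic distance, as in \cite{DMRT,MR}.

\begin{proof}[Proof of Theorem~\ref{equiv}]
Theorems~\ref{main} and~\ref{main2} show that (a) implies (b).

Assume (b), with a weight $w_0$. Given $f\in\calL$, let $h:=\sign(f-f_\Omega)$ and solve the equation for $\mu:=(h-h_\Omega)\mu_0$, with $\kappa=2$. Then:
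$$
\int_\Omega|f-f_\Omega|\,d\mu_0=\int_\Omega f\,d\mu=-\int_\Omega u\cdot\nabla f\leq2\int_\Omega|\nabla f|\,w_0,
$$
which is (c) with $w=2w_0$.

Assume (c), and choose $R$ such that $E:=\{y\in\Omega:\dO(y)\leq R\}$ has $\mu_0(E)>0$. For $N>0$, the function $f:=\min(\dO,N)$ belongs to $\calL$ and satisfies $|\nabla f|\leq1$, so that:
$$
(f_\Omega-R)\,\mu_0(E)\leq\int_E(f_\Omega-f)\,d\mu_0\leq\int_\Omega w.
$$
Thus $f_\Omega$ is bounded independently of $N$, and (a) follows by monotone convergence.
\end{proof}

\begin{Remark}\label{rmk.slit}
In (b), the space $\calL$ cannot be replaced by $\calD(\R^n)$; the proof in \cite[Section~4]{MR} also uses a larger class at this point. To see why, consider the following variant of \cite[Example~2.3]{MR}. Remove from $(0,1)^2$ the segments $[0,\frac34]\times\{\frac1k\}$ for even $k\geq2$ and $[\frac14,1]\times\{\frac1k\}$ for odd $k\geq3$. Call the result $\Omega$, and take $\mu_0=m$ and $x_0=(\frac12,\frac34)$. Theorem~\ref{main}, applied with $\hO=(0,1)^2$, gives (A) and (B), whose statements do not involve $\hO$. But (a) fails for $\hO=\Omega$, since $d_\Omega\geq\frac{k-2}2$ between the heights $\frac1{k+1}$ and $\frac1k$.
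\end{Remark}

\section{Recovering the explicit weight}\label{sec.explicit}

The weight of \cite[Proposition~2.2]{MR} is attached to a family of curves with a local bound on their length. Writing $B_x:=B(x,\frac12\hd(x))$, all we shall need is that, for some constant $M$:
\begin{equation}\label{eq.ahlfors}
\int_0^1\one_{B_x}(\gamma(t,y))\,|\dot\gamma(t,y)|\,dt\leq M\hd(x)\qquad\text{for all }x,y\in\Omega.
\end{equation}
This property too can be had without Whitney cubes.

\begin{Lemma}
The curves constructed in Lemma~\ref{paths} satisfy \eqref{eq.ahlfors} with $M=3$.
\end{Lemma}

\begin{proof}
It suffices to show that $B_x$, whose diameter is $\hd(x)$, meets at most three edges of $\gamma_y$. Otherwise, pick $p,q\in B_x$ on the first and on the last edge meeting $B_x$, and replace the arc between them by the segment $[p,q]\subseteq\hO$. This does not increase the length, deletes at least three vertices and creates two. After moving $p$ and $q$ slightly to rational points, we get a list $P$ with $y\in U_P$ and with fewer points than the selected one, a contradiction.
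\end{proof}

\begin{Proposition}
Let $\gamma:[0,1]\times\Omega\to\hO$ be any Borel family of Lipschitz curves $\gamma_y$ from $y$ to $x_0$ satisfying \eqref{eq.ahlfors} and $\int_\Omega l(\gamma_y)\,d\mu_0(y)<+\infty$. Set $\omega(x):=\mu_0(\{y:\gamma_y\cap\overline{B_x}\neq\emptyset\})$ and:
$$
w_1(x):=\int_\Omega|x-y|^{1-n}\,d\mu_0(y)+\omega(x)\,\hd(x)^{1-n}.
$$
There is a constant $C=C(n,M)$ such that $w_0:=Cw_1$ satisfies \textup{(A)} and \textup{(B)}, with \eqref{eq.weak} valid for all $\varphi\in\calE(w_1)$.
\end{Proposition}

\begin{proof}
If $n=1$, then $\hO=\Omega$ is an interval, $\mu_0(\Omega)\leq w_1\leq2\mu_0(\Omega)$, and one takes $u(x):=\mu(\Omega\cap(-\infty,x))$. Let $n\geq2$, and let $C$ denote constants depending only on $n$ and $M$.

For (A) we reproduce the argument of \cite[Section~2]{DMRT} and \cite{MR}. The first term of $w_1$ is positive, and is integrable by Fubini's theorem. The second one is bounded where $\hd(x)>\frac12\hd(x_0)$. At any other point $x$ we have $|x-x_0|\geq\hd(x)$, so a curve $\gamma_y$ that meets $\overline{B_x}$ covers a length at least $\frac14\hd(x)$ inside $B(x,\frac34\hd(x))$. Hence:
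$$
\omega(x)\,\hd(x)^{1-n}\leq4\int_\Omega\int_0^1\hd(x)^{-n}\,\one_{\{|x-\gamma|<\frac34\hd(x)\}}\,|\dot\gamma|\,dt\,d\mu_0(y).
$$
Where the integrand is nonzero, $\frac12\hd(\gamma)<\hd(x)<4\hd(\gamma)$. The integral in $x$ of the right-hand side is therefore at most $C\int_\Omega l(\gamma_y)\,d\mu_0(y)$, which is finite.

For (B) we change the thickness, and set:
$$
s(t,y):=t\,\hd(x_0)+\int_0^t|\dot\gamma(\tau,y)|\,d\tau,\qquad\rho:=\tfrac13\min\big(s,\hd(\gamma)\big).
$$
Since $|\dot\gamma|+|\dot\rho|\leq2\dot s$ for a.e.\ $t$, conditions \eqref{eq.rho} hold with $\rho_1=\frac13\hd(x_0)$. By Theorem~\ref{main2}, it remains to show that the corresponding density $w$ is at most $Cw_1$. The substitution $x=\gamma+\rho z$ in the definition of $W$ gives, for a.e.\ $x$:
$$
w(x)\leq\frac1{m(B)}\int_\Omega\int_{\{t:\,|x-\gamma|<\rho\}}\frac{|\dot\gamma|+|\dot\rho|}{\rho^n}\,dt\,d\mu_0(y).
$$
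We split the inner integral in two. Where $s\leq\hd(\gamma)$, we have $\rho=s/3$ and $|x-y|\leq\rho+s\leq2s$. Taking $s$ as the variable, this part is at most:
$$
\int_{|x-y|/2}^\infty2\,(3/s)^n\,ds=C|x-y|^{1-n}.
$$
On the open set of times where $s>\hd(\gamma)$, we have $\rho=\hd(\gamma)/3$, hence $|\dot\rho|\leq|\dot\gamma|$ a.e. There, $|x-\gamma|<\rho$ forces $2\rho<\hd(x)<4\rho$, and so $\gamma\in B_x$. This part vanishes unless $\gamma_y$ meets $B_x$, and it is at most $C\hd(x)^{1-n}$ by \eqref{eq.ahlfors}. Integrating in $y$ yields $w\leq Cw_1$.
\end{proof}

\end{document}
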